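\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\F{\mathbb{F}}
\newcommand\HH{\mathbb{H}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\z{\mathfrak{z}}
\newcommand\su{\mathfrak{su}}
\newcommand\uu{\mathfrak{u}}
\newcommand\ssl{\mathfrak{sl}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\e{\varepsilon}
\newcommand\La{\Lambda}
\newcommand\oo{\omega}
\newcommand\ot{\otimes}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Almost complex 6-manifolds with semi-simple isotropy]
{Homogeneous almost complex 6-manifolds\\ with semi-simple isotropy: a short proof}
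\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and complete proof of the Alekseevsky--Kruglikov--Winther classification of
homogeneous almost complex 6-manifolds with semi-simple isotropy, including the explicit list of
Lie algebras. The ten isotropy representations fall into three groups. For these groups the Jacobi
identity is handled, respectively, by one scalar relation, by the associativity of a commutative
algebra of dimension at most 3, and by one small system of quaternion equations.
We also obtain one algebra with isotropy $\ssl_2(\C)$ that is absent from the original tables.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M=G/H$ be a homogeneous space of a connected Lie group $G$ acting effectively, and let $J$ be
an invariant almost complex structure on $M$. Spaces with irreducible isotropy were studied by Wolf
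\cite{Wo}. In dimension 6, Alekseevsky, Kruglikov and Winther \cite{AKW} classified the structures
for which the Lie algebra $\h$ of $H$ is semi-simple. Their result has been applied to almost
complex structures with large symmetry \cite{KW} and to invariant $SU(3)$-structures \cite{FST}.
The purpose of this paper is to give a simpler proof of it.

We write $G_2^c$ and $G_2^*$ for the compact and split forms of $G_2$, and $GL(3)$ for the identity
component of $GL(3,\R)$. We identify $SU(1,1)$ with $SL(2,\R)$.

\begin{theorem}[{\cite[Theorem 1]{AKW}}]\label{T1}
Suppose that $\dim M=6$ and $\h$ is semi-simple. Up to coverings and quotients by discrete central
subgroups, $(M,J)$ is one of the following:
\begin{enumerate}
\item[(I)] $S^6=G_2^c/SU(3)$ or $S^{2,4}=G_2^*/SU(2,1)$, with its invariant structure, which is
unique up to sign;
\item[(II$_1$)] $U(3)/SU(2)$ or $U(2,1)/SU(2)$, with an invariant structure;
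\item[(II$_2$)] $U(2,1)/SU(1,1)$ or $GL(3)/SU(1,1)$, with an invariant structure;
\item[(III)] a 6-dimensional Lie group with a left-invariant structure. For $\h\ne0$ these are
listed in the Appendix, and every entry there occurs.
\end{enumerate}
On each space of type II the invariant structures form a 4-parameter family. On $GL(3)/SU(1,1)$,
and on the universal covers of all four spaces, exactly 2 parameters remain modulo automorphisms
of $(G,H)$.
\end{theorem}

The proof in \cite{AKW} goes through the isotropy representations one at a time. It is written out
for $\su(2)$. The computations for $\su(1,1)$, $\ssl_2(\C)$, $\ssl_3(\R)$ and $\ssl_3(\C)$ are
referred to the thesis \cite{Wi}, which we have not consulted, and those for $\su(3)$ and $\su(2,1)$
to \cite{K}. The adjoint representations are treated by listing the possible Levi factors, as they
are in the later paper \cite{KGZ} for $\su(1,1)$. Three observations shorten this work.
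\begin{itemize}
\item For the representation $\C^2\oplus\C$, the whole Jacobi identity on $\C^2$ is the single
quaternion equation \eqref{E3}. Together with a trace identity, this settles $\su(2)$, $\su(1,1)$
and $\ssl_2(\C)$ at once.
\item For the adjoint representations, the Lie algebra of $G$ is $\h\ot A$ with $A$ commutative and
associative. No Levi decomposition is needed.
\item The six exceptional algebras need not be recognized from their structure constants. We show
that there are at most six, and the theorem names six.
\end{itemize}

The reduction to equivariant brackets is that of \cite{AKW}. So are the quaternion notation and,
for $\su(2)$, the form \eqref{br} of the bracket and essentially the equations \eqref{E1},
\eqref{E2}. It is noticed in \cite[\S7]{AKW}, after the classification, that the adjoint examples
are tensor products. We derive the classification from this property, using Tits' idea of
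coordinatizing a Lie algebra by a multiplicity space \cite{T}. The description of $G_2$ in terms of
$\ssl_3$ that appears in \S\ref{Sa} is classical, see \cite[Lecture 22]{FH}.

We use textbook Lie theory, including the real forms and the small representations of $\ssl_2(\C)$
and $\ssl_3(\C)$. The only other input is the classical fact that the two spaces in (I) exist and
carry invariant almost complex structures \cite{G,Ka}. The further results of \cite{AKW}, on
Nijenhuis tensors, automorphism groups and Hermitian metrics, are not considered here.

\section{Classification via Lie algebras}

Let $\g$ be the Lie algebra of $G$. Since $\h$ is semi-simple, it has an $\h$-invariant complement
$\m\simeq T_{eH}M$ in $\g$. The kernel of the action of $\h$ on $\m$ is an ideal of $\g$ contained in
$\h$, so it is zero by effectivity. Thus $M$ gives a \emph{triple} $(\g,\h,J)$: a real Lie algebra
$\g$, a semi-simple subalgebra $\h$ of codimension 6 acting faithfully on $\m\simeq\g/\h$, and an
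$\h$-invariant complex structure $J$ on $\g/\h$. A triple is \emph{flat} if $\m$ can be chosen with
$[\m,\m]=0$.

\subsection{The algebraic result}

\begin{theorem}\label{T2}
Every triple with $\h\neq0$ is of one of the following types.
\begin{enumerate}
\item[(I)] It is the triple of $S^6$ or of $S^{2,4}$. The only invariant complex structures are
then $\pm J$.
\item[(II)] The pair $(\g,\h)$ is one of
\[
(\uu(3),\su(2)),\quad(\uu(2,1),\su(2)),\quad(\uu(2,1),\su(1,1)),\quad(\gl_3(\R),\ssl_2(\R)),
\]
with $\h$ embedded as a $2\times2$ block.
\item[(III)] The complement $\m$ can be chosen to be an ideal, and $(\h,\m,J)$ is listed in the
Appendix.
\end{enumerate}
Conversely, every entry of the Appendix defines a triple with $\g=\h\ltimes\m$.
\end{theorem}

\subsection{Proof of Theorem \ref{T1}}

Let $\pi:\tilde G\to G$ be the universal covering and $\tilde H$ the identity component of
$\pi^{-1}(H)$. Then $\tilde M=\tilde G/\tilde H$ is the universal cover of $M$. Together with its
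almost complex structure, it is determined by the triple. Its quotient by the discrete central
subgroup $\ker\pi$ is $G/H^\circ$, which covers $M$. So it suffices to realize each triple by one
homogeneous space.

Triples of types I and II are realized by the spaces named in Theorem \ref{T1}. The parameters in
type II are counted in Section \ref{SII}. In type III, and trivially when $\h=0$, we have
$\g=\h\ltimes\m$. Then $\tilde G=\tilde H\ltimes N$, where $\tilde H$ and $N$ are the simply connected
groups of $\h$ and $\m$. The subgroup $N$ acts simply transitively on $\tilde G/\tilde H$, so $J$ is
a left-invariant structure on $N$. The same semi-direct product, divided by the discrete kernel of
its action, realizes each entry of the Appendix. \qed

\section{Proof of the algebraic result}

Identify $(\m,J)$ with $\C^3$. The complex span $\mathfrak s=\h+i\h\subset\gl_3(\C)$ is a quotient of
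$\h\ot\C$. Hence it is semi-simple and lies in $\ssl_3(\C)$. The non-zero complex semi-simple
algebras of dimension at most 8 are $\ssl_2$, $\ssl_2\oplus\ssl_2$ and $\ssl_3$, and the second has no
faithful 3-dimensional module. So $\mathfrak s$ is simple. Its ideal $\h\cap i\h$ is therefore
$\mathfrak s$ or $0$, that is, $\h$ is $\mathfrak s$ or a real form of $\mathfrak s$. Up to
conjugation this leaves three groups of representations:
\begin{enumerate}
\item[(a)] $\h=\ssl_3(\R)$, $\ssl_3(\C)$, $\su(3)$ or $\su(2,1)$, and $\m=\C^3$ is standard;
\item[(b)] $\h=\su(2)$, $\su(1,1)$ or $\ssl_2(\C)$, and $\m=\ssl_2(\C)$ with the adjoint action;
\item[(c)] $\h=\su(2)$, $\su(1,1)$ or $\ssl_2(\C)$, and $\m=\C^2\oplus\C$ is standard plus trivial.
\end{enumerate}
The Jacobi identities with an argument in $\h$ say exactly that the bracket of $\g$ is
$\h$-equivariant. In each group we write down the equivariant brackets and impose the remaining
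identities.

\subsection{The standard representation}\label{Sa}

The algebras $\ssl_3(\R)$ and $\ssl_3(\C)$ contain the element $\operatorname{diag}(1,1,-2)$. Its
eigenvalues are $\equiv0\pmod3$ on $\h$ and $\equiv1\pmod 3$ on $\m$. On $[\m,\m]$ they would be
$\equiv2\pmod3$, so the triple is flat.

Let $\h$ be the special unitary algebra of
$\langle x,y\rangle=x_1\bar y_1+x_2\bar y_2+\sigma x_3\bar y_3$, where $\sigma=\pm1$. Define the
conjugate-bilinear product $x\times y\in\m$ by $\langle z,x\times y\rangle=\det(x,y,z)$. Let
$x\diamond y\in\h$ be the trace-free part of the operator
$z\mapsto\langle z,y\rangle x-\langle z,x\rangle y$. If $W$ is the standard $\ssl_3(\C)$-module, then
\[
\m\ot\C=W\oplus W^*,\qquad \La^2\m\ot\C=W^*\oplus W\oplus\ssl_3(\C)\oplus\C .
\]
So the equivariant maps $\La^2\m\to\g$ form a real 3-dimensional space, and
\[
[x,y]=a\,x\times y+\lambda\,x\diamond y,\qquad a\in\C,\ \lambda\in\R .
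\]
The $\m$-component of $[[x,y],z]$ is $|a|^2(x\times y)\times z+\lambda(x\diamond y)z$. Take for
$(x,y,z)$ the three cyclic permutations of $(e_1,ie_1,e_2)$, where $e_1,e_2,e_3$ is the standard
basis. Then $(x\times y)\times z$ equals $0$, $i\sigma e_2$, $i\sigma e_2$, and $(x\diamond y)z$ equals
$\frac23ie_2$, $ie_2$, $ie_2$. Hence the Jacobi identity forces
\[
4\lambda=-3\sigma|a|^2 .
\]
If $a=0$, the triple is flat. Otherwise the substitution $x\mapsto tx$, $t\in\C^*$, which commutes
with $\h$ and $J$, replaces $a$ by $a\bar t^{\,2}/t$, so we can make $a=1$. Thus for each $\sigma$ there
is at most one non-flat triple. The triples of $S^6$ and $S^{2,4}$ are not flat, because their $\g$
is simple, so they are these two. The endomorphisms of the $\h$-module $\m$ are the complex scalars,
so $\pm J$ are the only invariant complex structures.

\subsection{The adjoint representation}\label{Sb}

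Put $\F=\C$ if $\h=\ssl_2(\C)$, and $\F=\R$ otherwise. The $\h$-module $\g$ is a sum of copies of
$\h$. Write it as $\g=\h\ot_\F A$, with $\h=\h\ot1$ for a vector $1\in A$. Here $\dim_\F A=3$ for
$\F=\R$, and $\dim_\F A=2$ for $\F=\C$.

Every equivariant $\R$-bilinear map $\h\times\h\to\h$ is an $\F$-multiple of the bracket. Indeed,
$\h\ot\C$ is a sum of one or two copies of $\ssl_2(\C)$, and by the Clebsch--Gordan rule the space of
such maps has real dimension one or two respectively. Consequently
\[
[x\ot a,y\ot b]=[x,y]\ot ab
\]
for an $\F$-bilinear product on $A$ with unit $1$. This product is commutative, since the bracket is
skew-symmetric. The Jacobi identity for $x\ot a$, $y\ot b$, $x\ot c$ reads
\[
[[x,y],x]\ot\bigl((ab)c-a(bc)\bigr)=0,
\]
so $A$ is associative. Conversely, $\h\ot A$ is a Lie algebra for every commutative associative $A$.

Such an $A$ is a product of local algebras. A real local algebra with residue field $\C$ has even
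dimension, so here it can only be $\C$. Any other local factor is $\F\oplus P$ with $P$ nilpotent
and $\dim P\le2$, so either $P^2=0$ or the factor is $\F[t]/(t^3)$. This gives the seven algebras of
Table 1. Each has an ideal $I$ complementary to $\F1$: the maximal ideal if $A$ is local, and
otherwise the kernel of the projection to the first factor. Then $\m=\h\ot I$ is an ideal of $\g$
complementary to $\h$. By Schur's lemma, the invariant complex structures on $\m$ are those induced
by $\F$-linear complex structures on $I$.

\subsection{The representation $\C^2\oplus\C$}\label{Sc}

Write $\m=V\oplus\z$, where $V=\C^2$ and $\z$ is the centralizer of $\h$, a 2-dimensional
subalgebra. Both summands are $J$-invariant. Let $e$ span any 1-dimensional ideal of $\z$, and put
$f=Je$. After rescaling $e$ we have $[e,f]=\e e$ with $\e\in\{0,1\}$.

We begin with $\h=\su(2)$ and $\su(1,1)$. Let $\D$ be the algebra of quaternions $\HH$ or of split
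quaternions $\HH_s$ respectively, with basis $1,i,j,k=ij$, where $i^2=-1$ and $j^2=k^2=\mp1$. Then
$\h=\im\D$ acts on $V=\D$ from the left. The endomorphisms of this module are the right
multiplications. In particular $Jx=xq$ on $V$, with $q^2=-1$. We use two facts about $p,p'\in\im\D$.
\begin{enumerate}
\item[(Q1)] If $[p,p']=0$, then $p,p'$ are linearly dependent. Indeed, $[i,j],[j,k],[k,i]$ are
independent.
\item[(Q2)] If $[p,a]=\mu p$ with $a\in\D$, $\mu\in\R$, then $\mu p^2=\re(p[p,a])=0$.
\end{enumerate}

The complexification of $V$ is $U\oplus U$, where $U$ is the standard $\ssl_2(\C)$-module. Hence
$\La^2V\simeq\h\oplus\R^3$. The invariant 2-forms on $V$ are therefore
$\oo_b(x,y)=\re(xb\bar y)$, $b\in\im\D$, and the equivariant maps $\La^2V\to\h$ are the multiples of
$\im(x\bar y)$. So the equivariant brackets are
\begin{equation}\label{br}
\begin{gathered}
{}[x,y]=\lambda\im(x\bar y)+\oo_b(x,y)\,e+\oo_c(x,y)\,f,\\
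[x,e]=xu,\qquad[x,f]=xv,\qquad[e,f]=\e e\qquad(x,y\in V),
\end{gathered}
\end{equation}
where $\lambda\in\R$, $b,c\in\im\D$ and $u,v\in\D$. The subspace $\m$ is an ideal if and only if
$\lambda=0$. Put $\alpha=\re u$ and $\beta=\re v$.

\begin{lem}\label{L}
The bracket \eqref{br} satisfies the Jacobi identity if and only if
\begin{gather}
[u,v]=\e u,\label{E1}\\
\begin{aligned}
\lambda\alpha&=0,&\quad[b,u]&=2\alpha b+\e c,&\quad[c,u]&=2\alpha c,\\
\lambda\beta&=0,&[b,v]&=(2\beta-\e)b,&[c,v]&=2\beta c,
\end{aligned}\label{E2}\\
3\lambda+bu+cv=0.\label{E3}
\end{gather}
\end{lem}

\begin{proof}
The identity for $x,e,f$ is \eqref{E1}. For $a\in\D$ we have $ab+b\bar a=2\re(a)b-[b,a]$ and
\[
[xa,y]+[x,ya]=2\lambda\re(a)\im(x\bar y)+\oo_{ab+b\bar a}(x,y)\,e+\oo_{ac+c\bar a}(x,y)\,f .
\]
For $a=u$ this must equal $[[x,y],e]=-\e\,\oo_c(x,y)e$. For $a=v$ it must equal
$[[x,y],f]=\e\,\oo_b(x,y)e$. These conditions are \eqref{E2}.

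It remains to consider the cyclic sum of $[[x,y],z]$ on $V$, which is an equivariant map
$\La^3V\to\g$. Acting on $i\wedge j\wedge k$ by $i,j,k\in\h$ gives, up to sign, the other three basis
trivectors. So the map is zero if and only if it vanishes on $i\wedge j\wedge k$. Let $(x,y,z)$ be a
cyclic permutation of $(i,j,k)$, and put $\delta=xyz=k^2=\pm1$. Then
$\bar yx=-x\bar y=\delta z^{-1}$, so
\[
[[x,y],z]=-\delta\bigl(\lambda+\re(bz^{-1})\,zu+\re(cz^{-1})\,zv\bigr).
\]
Since $\re(bz^{-1})$ is the coordinate of $b$ along $z$, the sum of the three terms is
$-\delta(3\lambda+bu+cv)$.
\end{proof}

To solve the system, note that $\ad[x,y]$ and the elements of $\ad\h$ are traceless on $\g$, while
$-\ad e$ and $-\ad f$ have traces $4\alpha$ and $4\beta+\e$. So \eqref{br} gives
\begin{equation}\label{tr}
4\alpha\,b+(4\beta+\e)\,c=0 .
\end{equation}
Let $\z'$ be the projection of $[V,V]$ to $\z$. It is an ideal of $\z$, and its dimension is that of
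the span of $b,c$.

\smallskip
{\bf Case $\dim\z'=0$.} Here $b=c=0$, and the system reduces to $\lambda=0$ and \eqref{E1}. If
$\e=1$, then $u$ is imaginary and $u^2=0$ by (Q2). If $\e=0$, then $\im u$ and $\im v$ are dependent
by (Q1), so we can choose $e$ with $u$ real. This is row 1 of Table 2.

\smallskip
{\bf Case $\dim\z'=2$.} By \eqref{tr}, $\alpha=0$ and $\beta=-\e/4$. Then $[c,u]=0$, so $u\in\R c$, and
therefore $\e u=[u,v]=2\beta u=-\e u/2$. If $\e=1$, this gives $u=0$ and $c=[b,u]=0$, a contradiction.
So $\e=\beta=0$. Now $u,v$ are imaginary and commute with both $b$ and $c$. Hence $u=v=0$ by (Q1),
and $\lambda=0$. This is row 2.

\smallskip
{\bf Case $\dim\z'=1$.} Choose $e\in\z'$, so that $c=0$ and $b\neq0$. By \eqref{tr}, $\alpha=0$. Then
$[b,u]=0$, so $u=rb$ with $r\in\R$. The system becomes
\[
[b,v]=(2\beta-\e)b,\qquad r(\beta-\e)=0,\qquad 3\lambda=-rb^2,\qquad\lambda\beta=0 .
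\]
If $b^2=0$, then $\lambda=0$ and we have row 3. If $b^2\ne0$, then (Q2) and (Q1) give $v=\e/2+sb$
with $s\in\R$, and so $r\e=0$. For $r=0$ we have $\lambda=0$ and row 4. For $r\ne0$ we have
$\lambda\ne0$ and $\e=0$. The element $f_0=f-\frac sre$ is then central in $\g$, and
\begin{equation}\label{II}
[x,y]=\lambda\im(x\bar y)+\oo_b(x,y)\,e,\qquad[x,e]=-3\lambda\,xb^{-1}.
\end{equation}

\smallskip
{\bf The pairs with $\lambda\ne0$.} By \eqref{II} such a pair $(\g,\h)$ is determined by $\lambda$ and
$b$. Rescaling $e$ shows that only the line $\R b$ matters. The substitution $x\mapsto xd$, with
$d\in\D$ invertible, replaces $(\lambda,b)$ by $(\lambda d\bar d,db\bar d)$. So we can make
$\lambda=\pm1$ for $\HH$, and $\lambda=1$ for $\HH_s$. The elements with $d\bar d=1$ then act on
$\im\D$ as $SO(3)$, respectively $SO_0(1,2)$. These groups have one, respectively two, orbits on the
lines $\R b$ with $b^2\ne0$. Hence there are at most four pairs in all.

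The four pairs in Theorem \ref{T2}(II) are mutually non-isomorphic, and the block decomposition of
matrices shows that their isotropy module is $V\oplus\R^2$. They have $\lambda\neq0$, because a sum of
$\R$ and a simple 8-dimensional algebra has no 6-dimensional ideal. So they are exactly the pairs
with $\lambda\ne0$.

\smallskip
{\bf The algebra $\h=\ssl_2(\C)$.} Identify $V$ with $\HH$ as a module over $\su(2)\subset\h$, so that
$Jx=xi$. The $\h$-endomorphisms of $V$ are the right multiplications by $\R+\R i$. Moreover
\[
\La^2V\ot\C=\La^2(U\oplus\bar U)=\C^2\oplus(U\ot\bar U),
\]
with $\C^2$ trivial, and the irreducible module $U\ot\bar U$ does not occur in $\g\ot\C$. So
$[V,V]\subset\z$, and the invariant 2-forms are spanned by the real and imaginary parts of the
determinant on $\C^2$. These forms change sign under $J$, so they are the $\oo_b$ with
$b\in\R j+\R k$. Thus the equivariant brackets are those of \eqref{br} with
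\begin{equation}\label{sl}
\lambda=0,\qquad b,c\in\R j+\R k,\qquad u,v\in\R+\R i .
\end{equation}
As $\lambda=0$, the Jacobi identity on $\m$ does not involve $\h$. Its solutions are therefore the
entries of Table 2 that satisfy \eqref{sl}.

\smallskip
Every row of Table 2 satisfies \eqref{E1}--\eqref{E3} with $\lambda=0$, so it defines a triple by
Lemma \ref{L}. Theorem \ref{T2} is proved. \qed

\section{Parameters of the models of type II}\label{SII}

In the notation of \eqref{II}, $\g$ is the sum of the simple ideal $\h+V+\R e$ and the center
$\R f_0$. The four models have connected $H$, so their invariant almost complex structures are the
$\h$-invariant complex structures on $V\oplus\z$. These are given by
\[
Jx=xq,\quad Je=te+t'f_0,\qquad q\in\im\D,\ q^2=-1,\quad t,t'\in\R,\ t'\neq0 .
\]
The element $q$ runs over a sphere or a two-sheeted hyperboloid, so there are 4 parameters.

The automorphism group of $(\g,\h)$ is algebraic, so it has finitely many components. Its Lie
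algebra is spanned by $\ad\h$, $\ad e$ and the scaling of $f_0$, because derivations of the simple
ideal are inner and the normalizer of $\h$ in that ideal is $\h+\R e$. Now $\ad\h$ fixes $J$, and the
scalings of $f_0$ change only $t'$, which can be made 1. The flow of $\ad e$ fixes $t,t'$ and
conjugates $q$ by $\exp(\R b)$, which moves $q$ unless $q\in\R b$. So exactly 2 parameters remain,
namely $t$ and $\re(qb)$. These automorphisms integrate to the simply connected group, and also to
$GL(3)=\R_+\times SL(3,\R)$. This proves the last two assertions of Theorem \ref{T1}.

\section{Concluding remarks}

The lists obtained above agree with those of \cite{AKW}, apart from two additions.

\begin{rk}
For $\h=\ssl_2(\C)$, row 4 of Table 2 with $\e=1$ gives the Lie algebra
\[
[x,y]=\re\det(x,y)\,e,\qquad[x,f]=\tfrac12x,\qquad[e,f]=e\qquad(x,y\in\C^2).
\]
It is not in Table A5 of \cite{AKW}, where either $[V,V]=0$ or $\z$ is central. The corresponding
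almost complex manifold does appear in \cite{AKW}, in case A1.1, with the smaller isotropy $\su(2)$.
\end{rk}

\begin{rk}
The structures written out in cases A1.4 and A3.5 of \cite{AKW}, and for $GL(3)$ in
\cite[\S6]{AKW}, have $Je$ central, that is, $t=0$. Every automorphism of $(\g,\h)$ preserves the
lines $\R e$ and $\R f_0$. So $t$ is an invariant of the triple, and the values $t\ne0$ have to be
included.
\end{rk}

\appendix
\section{Tables of the structures of type III}

In all cases $\g=\h\ltimes\m$. For the representations (a) there is only the flat structure on
$\m=\C^3$. The last column of each table gives the corresponding cases of \cite{AKW}.

\medskip
\begin{center}
{\bf Table 1:} representations (b), $\g=\h\ot_\F A$, $\m=\h\ot I$.

\smallskip
\renewcommand\arraystretch{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
$\h$ & $A$ & Lie algebra $\m$ & in \cite{AKW}\\
\hline
$\su(2)$, $\su(1,1)$ & $\R\times\R\times\R$ & $\h\oplus\h$ & A2.1, A4.1\\
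 & $\R\times\C$ & $\ssl_2(\C)$ & A2.2, A4.2\\
 & $\R\times\R[t]/(t^2)$ & $\h\ltimes\R^3$ & A2.3, A4.3\\
 & $\R[t]/(t^3)$ & $\h t\oplus\h t^2$, 2-step nilpotent & A2.4, A4.4\\
 & $\R[s,t]/(s,t)^2$ & abelian & flat\\
\hline
$\ssl_2(\C)$ & $\C\times\C$ & $\ssl_2(\C)$ & A6\\
 & $\C[t]/(t^2)$ & abelian & flat\\
\hline
\end{tabular}
\end{center}

\smallskip\noindent
In the first five rows $J$ is induced by an arbitrary complex structure on the plane $I$. In the last
two $J=\pm i$.

\medskip
\begin{center}
{\bf Table 2:} representations (c), $\m=\D\oplus\R e\oplus\R f$.
\[
[x,y]=\re(xb\bar y)\,e+\re(xc\bar y)\,f,\quad[x,e]=xu,\quad[x,f]=xv,\quad[e,f]=\e e .
\]
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|l|l|l|}
\hline
 & $b,c\in\im\D$ & $u,v\in\D$, $\e\in\{0,1\}$, $r,s\in\R$ & in \cite{AKW}\\
\hline
1 & $b=c=0$ & $\e=0$, $u\in\R$; & A1.3, A3.4, A5.1\\
 & & or $\e=1$, $[u,v]=u$, $u^2=0$ & \\
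\hline
2 & $b,c$ independent & $u=v=0$, $\e=0$ & A1.2, A3.3, A5.2\\
\hline
3 & $c=0$, $b\ne0$, $b^2=0$ & $u=rb$, $[b,v]=(2\re v-\e)b$, & A3.2\\
 & & $r(\re v-\e)=0$ & \\
\hline
4 & $c=0$, $b^2\ne0$ & $u=0$, $v=\e/2+sb$ & A1.1, A3.1\\
\hline
\end{tabular}
\end{center}

\smallskip\noindent
Here $Jx=xq$ and $Je=f$. For $\h=\su(2)$ and $\su(1,1)$ take $\D=\HH$ and $\HH_s$ respectively, and
any $q$ with $q^2=-1$. For $\h=\ssl_2(\C)$ take $\D=\HH$, $q=i$, and impose \eqref{sl}. Row 3 occurs
only for $\HH_s$. The flat structure is row 1 with $u=v=0$ and $\e=0$.

\end{document}
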